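\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newcommand{\del}{\partial}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\olM}{\overline{M}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Ricci flow on surfaces with cusps: a proof by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ji, Mazzeo and Sesum proved that on a surface with asymptotically hyperbolic
cusp ends and $\chi(M)<0$, the normalized Ricci flow converges exponentially to
the complete conformal metric of constant curvature. We give a short proof by
comparing the flow with its own rescalings and their time translates. It uses
neither the uniformization theorem nor Hamilton's potential function, needs no
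decay condition at the cusps, and gives the optimal rate in every $\calC^k$ norm.
\end{abstract}

\section{Introduction}
Let $M=\olM\setminus\{p_1,\ldots,p_\ell\}$, where $\olM$ is a compact connected
Riemann surface, and assume throughout that $\chi(M)<0$. By the uniformization
theorem, $M$ carries exactly one complete conformal hyperbolic metric. One would
like the Ricci flow to produce this metric without being told that it exists.

For closed surfaces this was achieved by Hamilton \cite{Ha}, and for surfaces with
cusps by Ji, Mazzeo and Sesum \cite{JMS}; see \cite{AAR}, \cite{LZ} for
extensions. Both proofs bound the curvature by means of a potential function with
bounded gradient, which is delicate to construct on a cusp. The shortest
alternative known to us is that of Giesen and Topping \cite{GT}, who trap the flow
between two multiples of the hyperbolic metric; compare also \cite{SSS}. That
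route takes the hyperbolic metric, and its behaviour at the punctures, as given.
Here we reach the same kind of two-sided bound directly from the scaling symmetry
of the flow, and the hyperbolic metric is produced in the same step.

To formulate the results, take a holomorphic coordinate $z$ centred at each
puncture and set $s=\log\log(1/|z|)$, $\theta=\arg z$. Fix a smooth conformal
metric $g_c$ on $M$ which on each end $E=\{s\geq s_0\}$, $s_0\geq1$, is the model
cusp
\[
g_c=\frac{|dz|^2}{(|z|\log|z|)^2}=ds^2+e^{-2s}d\theta^2 ,
\]
of scalar curvature $-2$. We say that a metric $e^\phi g_c$ is of \emph{cusp
type} if $\phi$ is bounded and locally $\calC^{2,\alpha}$, where $0<\alpha<1$. It
is \emph{asymptotically cusped} if in addition, on each end,
\[
e^\phi-2/\sigma\in s^{-\mu}\calC^{2,\alpha}
\]
for some $\mu>0$ and some $\sigma>0$ which may depend on the end. Here H\"older
norms are taken with respect to $g_c$, uniformly over unit discs in the universal
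cover of the end. These are the initial metrics of \cite{JMS}.

Fix $\rho<0$ and let $R$ denote scalar curvature. The normalized flow is
\begin{equation}
\del_\tau g=(\rho-R)g,\qquad g(0)=g_0 .
\label{eq:nRf}
\end{equation}
Call a solution $g=e^\phi g_c$ \emph{admissible} if it is classical for
$\tau>0$, continuous up to $\tau=0$, and $\phi$ is bounded on $M\times I$ for
every compact time interval $I$. The first result concerns existence.

\begin{theorem}
If $g_0$ is of cusp type, then \eqref{eq:nRf} has an admissible solution defined
for all $\tau\geq0$, and every admissible solution is a restriction of it. If
$g_0$ is asymptotically cusped, then so is each $g(\tau)$, with the same $\mu$.
\label{th:exist}
\end{theorem}

\begin{remark}
The short-time solution of \cite{JMS} is admissible. So is any solution with
bounded curvature starting at $g_0$, since $\del_\tau\phi=\rho-R$. These
therefore agree with the flow considered here.
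\end{remark}

Together with Theorem~\ref{th:exist}, the next statement contains the main
theorem of \cite{JMS}.

\begin{theorem}
There is a unique complete conformal metric $g_\infty$ on $M$ with scalar
curvature $\rho$. For any $g_0$ of cusp type and any $k\geq0$, the solution of
\eqref{eq:nRf} satisfies
\[
\|g(\tau)-g_\infty\|_{\calC^k(M,g_\infty)}\leq C_k\,e^{\rho\tau},
\qquad \tau\geq1 .
\]
In particular $\sup_M|R-\rho|\leq Ce^{\rho\tau}$ for $\tau\geq1$.
\label{th:main}
\end{theorem}

The solutions $(1+ce^{\rho\tau})g_\infty$ show that the rate cannot be improved.
Since $g_\infty$ is constructed as the limit of the flow, the choice $g_0=g_c$,
$\rho=-2$ gives a proof of uniformization for these surfaces.

\begin{corollary}
$M$ has a unique complete conformal metric of Gauss curvature $-1$, and this
metric is of cusp type.
\end{corollary}

The idea is as follows. Let $G(t)$ be the unnormalized flow from $g_0$. A barrier
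shows that $G(t)\geq (t/T)g_0$ for some constant $T$. For every $\lambda\geq1$
the three Ricci flows
\[
\lambda^{-1}G(\lambda t)\ \leq\ G(t)\ \leq\ \lambda^{-1}G(\lambda(t+T))
\]
are then ordered as shown at $t=0$, and hence for all $t$. The left inequality
says that $G(t)/t$ decreases to a limit $H$. Letting $\lambda\to\infty$ gives
$tH\leq G(t)\leq(t+T)H$, which in normalized time is exponential convergence.

The analytic facts we quote are the solvability of Poisson's equation on a closed
surface and the textbook theory of scalar uniformly parabolic equations, recalled
in \S3. The evolution equation for the curvature never appears. Nor do we need
the weighted Fredholm theory used in \cite{JMS}, the estimate of Chen and the
Schwarz lemma of Yau used in \cite{GT}, or the work of Shi used in both.

Several ingredients are borrowed. The monotonicity of $G(t)/t$ is the estimate of
Aronson--B\'enilan \cite{AB}, with the scaling proof of B\'enilan--Crandall
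\cite{BC}. The closest work in method is that of Isenberg, Mazzeo and Sesum
\cite[\S\S4--5]{IMS} on asymptotically conical surfaces. They use this
monotonicity together with a background metric of nonpositive curvature, and then
obtain local convergence from a potential function, a Harnack inequality and a
compactness theorem. Fixing the sign of the curvature by a linear equation is
classical, cf.\ \cite{KW}. The integral proof of the comparison principle is
standard for nonlinear diffusions \cite{Va}, and time translates of a known
separable solution give the analogous rate for the porous medium equation
\cite{AP}. Passing to the universal cover for derivative estimates is as in
\cite{GT}. The step we have not seen elsewhere is the right-hand inequality
above, which controls the distance to the limit before the limit is known.

In \S2 we construct the metric which serves as a barrier; this is where
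$\chi(M)<0$ enters. Theorem~\ref{th:exist} is proved in \S3 and
Theorem~\ref{th:main} in \S4.

\section{The background metric}
For a metric $\gamma$ on a surface and a positive function $u$,
\begin{equation}
R_{u\gamma}=u^{-1}(R_\gamma-\Delta_\gamma\log u),
\label{eq:conf}
\end{equation}
and the measure $(\Delta_\gamma\psi)\,dA_\gamma$ depends only on $\psi$ and the
conformal class of $\gamma$. A subscript $c$ refers to $g_c$.

For $j\geq s_0$, let $M_j$ be the compact surface obtained by removing $\{s>j\}$
from each end. Choose a smooth $\eta:\mathbb R\to[0,1]$ equal to $1$ on
$(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\eta_j=\eta(s-j)$ on the ends and
$\eta_j=1$ elsewhere. On the ends $\Delta_c\eta_j=(\eta''-\eta')(s-j)$, and
$M\setminus M_j$ has area $2\pi\ell e^{-j}$, so
\begin{equation}
\int_M|\Delta_c\eta_j|\,dA_c\longrightarrow0\qquad\mbox{as } j\to\infty .
\label{eq:cutoff}
\end{equation}

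\begin{proposition}
There is a smooth metric $h$ of cusp type with $-b\leq R_h\leq-1$ for some
constant $b$.
\label{pr:h}
\end{proposition}
\begin{proof}
The boundary circles of $(M_j,g_c)$ have length $2\pi e^{-j}$ and geodesic
curvature of absolute value $1$. The Gauss--Bonnet formula on $M_j$ therefore
gives, in the limit, $\int_MR_c\,dA_c=4\pi\chi(M)<0$. Fix $j$ so large that
$\int_M\eta_jR_c\,dA_c<0$, and define $a>0$ by
\[
\int_M\eta_j(R_c+a)\,dA_c=0 .
\]
The measure $\eta_j(R_c+a)\,dA_c$ vanishes near the punctures, so it is smooth on
the closed surface $\olM$, and it has total mass zero. Hence there is a
$\psi\in\calC^\infty(\olM)$ with $\Delta_c\psi=\eta_j(R_c+a)$ on $M$. Since
$R_c=-2$ wherever $\eta_j\neq1$, \eqref{eq:conf} shows that $e^\psi g_c$ has
scalar curvature
\[
-e^{-\psi}\big(2(1-\eta_j)+a\eta_j\big).
\]
As $\psi$ is bounded, this lies between two negative constants. Take $h$ to be a
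small constant multiple of $e^\psi g_c$.
\end{proof}

\section{Long-time existence}
The change of variables
\begin{equation}
g(\tau)=e^{\rho\tau}G(t),\qquad t=\frac{e^{-\rho\tau}-1}{|\rho|},
\label{eq:time}
\end{equation}
turns \eqref{eq:nRf} into $\del_tG=-R_G\,G$, $G(0)=g_0$. It maps the time interval
$[0,\infty)$ onto itself and preserves admissibility. Writing $G=uh$ and
$g_0=u_0h$, we arrive by \eqref{eq:conf} at
\begin{equation}
\del_tu=\Delta_h\log u-R_h ,
\label{eq:u}
\end{equation}
with $u(0)=u_0$. Fix once and for all a constant $T$ with $T^{-1}\leq u_0\leq T$.

Because of \eqref{eq:cutoff}, comparison for this equation requires no curvature
hypothesis.

\begin{lemma}
Let $u,v$ be continuous on $M\times[0,t_1]$. Suppose that for $t>0$ they are
positive, $u$ is a classical subsolution and $v$ a classical supersolution of
\eqref{eq:u}, and that $\sup u/v<\infty$. If $u\leq v$ at $t=0$, then $u\leq v$
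everywhere.
\label{le:comp}
\end{lemma}
\begin{proof}
Set $w=\log(u/v)$, so that $\del_t(u-v)\leq\Delta_hw$, and $u>v$ exactly where
$w>0$. Recall Kato's inequality
$\mathbf 1_{\{w>0\}}\Delta_hw\leq\Delta_hw_+$, in the sense of distributions; it
follows from $\Phi'(w)\Delta_hw\leq\Delta_h\Phi(w)$ for smooth convex
approximations $\Phi$ to the positive part. Thus for $0<\delta<t$,
\begin{align*}
\left[\int_M\eta_j(u-v)_+\,dA_h\right]_\delta^t
&\leq\int_\delta^t\!\!\int_M\eta_j\mathbf 1_{\{w>0\}}\Delta_hw\,dA_h\,dt'\\
&\leq\int_\delta^t\!\!\int_Mw_+\,\Delta_h\eta_j\,dA_h\,dt'
\ \leq\ t_1\,(\sup w_+)\int_M|\Delta_c\eta_j|\,dA_c .
\end{align*}
Let $\delta\to0$ and then $j\to\infty$. By \eqref{eq:cutoff}, $(u-v)_+=0$.
\end{proof}

We use two standard facts about the equation
\[
\del_tu=\Delta_\gamma\log u+F=\dv_\gamma(u^{-1}\nabla u)+F,
\]
where the metric $\gamma$ and the function $F$ are smooth and independent of $t$.
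\begin{itemize}
\item[(P1)] Let $u$ be a classical solution on $\Omega\times(t_0,t_1]$, with
$\Omega$ open and $\Lambda^{-1}\leq u\leq\Lambda$. On any compact subset of
$\Omega\times(t_0,t_1]$, every derivative of $u$ is bounded in terms of
$\Lambda,\gamma,F$ and the sets involved. If $u$ extends continuously to $t=t_0$
with $u(t_0)\in\calC^{2,\alpha}(\Omega)$, then its parabolic $\calC^{2,\alpha}$
norm on any compact subset of $\Omega\times[t_0,t_1]$ is bounded in terms of the
same data and $\|u(t_0)\|_{\calC^{2,\alpha}}$.
\item[(P2)] On a closed surface, positive $\calC^{2,\alpha}$ initial data give a
solution for a short time. By (P1), it continues as long as $u$ and $1/u$ stay
bounded.
\end{itemize}
(P1) is the De Giorgi--Nash estimate for the divergence form equation, followed by
Schauder estimates for $\del_t\log u=u^{-1}(\Delta_\gamma\log u+F)$; see
\cite[Ch.~III, \S10 and Ch.~IV, \S10]{LSU}. For (P2) see \cite[Ch.~15]{Ta}.

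\begin{proof}[Proof of Theorem~\ref{th:exist}]
Let $h_j$ be any smooth metric on $\olM$ which equals $h$ on $M_j$, and solve
\[
\del_tu_j=\Delta_{h_j}\log u_j-\eta_jR_h,\qquad u_j(0)=\eta_ju_0+1-\eta_j
\]
on $\olM$. Since $0\leq-\eta_jR_h\leq b$, the maximum principle gives
$T^{-1}\leq u_j\leq T+bt$, so $u_j$ exists for all time by (P2). On $M_j$ it
solves \eqref{eq:u} with initial value $u_0$. By (P1), a subsequence converges on
compact subsets of $M\times[0,\infty)$ to a solution $u$ of \eqref{eq:u} with
$u(0)=u_0$ and
\begin{equation}
T^{-1}\leq u\leq T+bt .
\label{eq:crude}
\end{equation}
This solution is admissible, and Lemma~\ref{le:comp} gives uniqueness.

The last assertion of the theorem is not needed for convergence. We prove it with
the barrier $s^{-\mu}$ of \cite{JMS}. On an end $E$ write
$G=(2/\sigma+2t+v)g_c$, where $v(0)\in s^{-\mu}\calC^{2,\alpha}$. Then
\[
\del_tv=Lv:=\dv_c(A\nabla v),\qquad A=(2/\sigma+2t+v)^{-1}.
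\]
Fix $t_1$ and work in $\{s\geq s_0+1\}\times[0,t_1]$. Unit discs in the universal
cover of $E$ are all isometric, so \eqref{eq:crude} and (P1) give uniform
parabolic $\calC^\alpha$ bounds for $A$, $1/A$ and $\nabla A$. In particular
$Ls^{-\mu}\leq Bs^{-\mu}$ and $Ls\leq Bs$ for some $B>0$, so
$e^{Bt}(Cs^{-\mu}+\epsilon s)$ is a supersolution. For a fixed large $C$ and any
$\epsilon>0$, it exceeds $|v|$ at $t=0$, at $s=s_0+1$, and for all large $s$.
Applying the maximum principle and letting $\epsilon\to0$ gives
$|v|\leq Ce^{Bt}s^{-\mu}$. Schauder estimates for $\del_t-L$ on unit discs then
give $v(t)\in s^{-\mu}\calC^{2,\alpha}$.
\end{proof}

\section{Convergence}
Let $G=uh$ be the flow just constructed.

\begin{proposition}
There is a smooth metric $H$ of cusp type with $R_H=-1$ such that
\begin{equation}
tH\leq G(t)\leq(t+T)H\qquad\mbox{for all } t\geq0 .
\label{eq:trap}
\end{equation}
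\label{pr:trap}
\end{proposition}
\begin{proof}
Since $R_h\leq-1$, the function $(x,t)\mapsto t$ is a subsolution of \eqref{eq:u},
so $u\geq t$ by Lemma~\ref{le:comp}. For $\lambda\geq1$ put
$u_\lambda(t)=\lambda^{-1}u(\lambda t)$. This is again an admissible solution of
\eqref{eq:u}, and by $u\geq t$ and \eqref{eq:crude},
\begin{equation}
t\leq u_\lambda(t)\leq T+bt .
\label{eq:linear}
\end{equation}
In particular $u_\lambda(0)\leq u_0\leq T\leq u_\lambda(T)$, so
Lemma~\ref{le:comp} yields
\begin{equation}
u_\lambda(t)\leq u(t)\leq u_\lambda(t+T)\qquad\mbox{for all } t\geq0 .
\label{eq:three}
\end{equation}
By the first inequality, $u(t)/t$ is nonincreasing in $t$. Let $U$ be its
pointwise limit; by \eqref{eq:linear}, $1\leq U\leq b$. Then
$u_\lambda(t)\to tU$ as $\lambda\to\infty$, and \eqref{eq:three} becomes
\eqref{eq:trap} with $H=Uh$.

By \eqref{eq:linear} and (P1), the convergence $u_\lambda\to tU$ is smooth on
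compact subsets of $M\times(0,\infty)$. Hence $U$ is smooth and $tU$ solves
\eqref{eq:u}. This says that $U=\Delta_h\log U-R_h$, which by \eqref{eq:conf}
means $R_H=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The metric $g_\infty=H/|\rho|$ has scalar curvature $\rho$, and it is complete
because it is of cusp type. Write $G(t)=(t+f(t))H$. Then $0\leq f\leq T$ by
\eqref{eq:trap}, while \eqref{eq:time} gives
\begin{equation}
g(\tau)-g_\infty=e^{\rho\tau}\big(|\rho|f(t)-1\big)\,g_\infty .
\label{eq:rate}
\end{equation}
This proves the estimate for $k=0$.

Since $t\geq\tau$, the estimate for general $k$ follows once we bound
$\|f(\lambda)\|_{\calC^k(M,H)}$ uniformly in $\lambda\geq1$. Set
$f_\lambda(t)=f(\lambda t)$. The flow $\lambda^{-1}G(\lambda t)$ equals
$w_\lambda H$ with $w_\lambda=t+f_\lambda/\lambda$, and so
\[
\del_tw_\lambda=\Delta_H\log w_\lambda+1,\qquad\mbox{or equivalently}\qquad
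\del_tf_\lambda=\dv_H(w_\lambda^{-1}\nabla f_\lambda).
\]
Lift these equations to the universal cover of $(M,H)$, where all unit discs are
isometric. For $\frac12\leq t\leq1$ we have $\frac12\leq w_\lambda\leq1+T$, so by
(P1) every derivative of $w_\lambda$ is bounded on $M\times[\frac34,1]$,
independently of $\lambda$. The second equation is then a uniformly parabolic
linear equation for $f_\lambda$ with uniformly smooth coefficients, and
$0\leq f_\lambda\leq T$. Interior Schauder estimates bound
$f_\lambda(1)=f(\lambda)$ in $\calC^k$, as required.

Finally, let $g'$ be another complete conformal metric with scalar curvature
$\rho$. On the universal cover of $M$, each of $g'$ and $g_\infty$ is isometric,
preserving orientation, to the same multiple of the Poincar\'e metric on the disc.
Under these isometries the identity map becomes a holomorphic automorphism of the
disc, which preserves the Poincar\'e metric. Hence $g'=g_\infty$.
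\end{proof}

\end{document}
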